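# The transcendental regulator on the mirror quartic, by Wallis's integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Angel and Müller-Stach stated that the mirror quartic family of K3 surfaces carries an explicit $K_1$-class whose transcendental regulator does not satisfy the Picard–Fuchs equation, and which is therefore indecomposable on a very general fibre. Their particular cycle was later found to be decomposable. We prove all the stated conclusions, on the same family and without base change, for a simpler cycle. Its regulator is an integral over a square, and Wallis's recurrence gives the inhomogeneous Picard–Fuchs equation exactly. No period has to be computed.

## 1. Introduction

Let $B=\{b\in\mathbb C: b^4\ne256\}$. For $b\in B$, let $S_b$ be the minimal resolution of the quartic

$$F=xyz(x+y+z+bw)+w^4=0 .$$

It is a K3 surface, with holomorphic form $\omega_b=dx\wedge dy/F_z$ in the chart $w=1$. Put $\partial=d/db$ and

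$$L=b(b\partial+1)^3-256\,\partial^3=(b^4-256)\partial^3+6b^3\partial^2+7b^2\partial+b .$$

This is the classical Picard–Fuchs operator of $\omega_b$ [NS], although our proof does not use that fact.

The main theorem of del Angel and Müller-Stach [dAMS, Corollary 3.2] asserts three things about an explicit family of cycles in $CH^2(S_b,1)$:

1. Its transcendental regulator does not satisfy the Picard–Fuchs equation.
2. For all but countably many $b$, this regulator is not a rational multiple of a period.
3. For those $b$, no nonzero multiple of the cycle is decomposable.

Their aim was Esnault's conjecture that classes in $K_1$ of a surface can be detected by holomorphic 2-forms.

**The cycle has to be changed.** Chen, Doran, Kerr and Lewis [CDKL, §1] observed that the cycle of [dAMS] comes from a tame symbol. The three assertions are therefore false for that cycle; §4 recalls why. We prove them for the cycle $\xi_b$ defined in (4) below, whose coefficients lie in $\mathbb Q(b)$.

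**Theorem.** *The cycles $\xi_b\in CH^2(S_b,1)$, $b\in B\setminus\{0\}$, have the following properties.*

**(a)** *For $|b|>4$, the transcendental regulator of $\xi_b$ is represented by*

$$\nu(b)=\frac2b\int_{-\pi/2}^{\pi/2}\int_{-\pi/2}^{\pi/2}\frac{d\phi\,d\psi}{\sqrt{1-16b^{-2}\cos\phi\cos\psi}},\tag{1}$$

*and*

$$L\nu=-\frac{512}{b^2}.\tag{2}$$

**(b)** *On no disc is $\nu$ a $\mathbb C$-linear combination of period functions. That is, $\nu$ does not satisfy the Picard–Fuchs equation.*

**(c)** *For all but countably many $b$, the transcendental regulator of $\xi_b$ is not a rational multiple of a period. For these $b$, no nonzero multiple of $\xi_b$ is decomposable.*

To compare with the hypergeometric normalization of [dAMS], which belongs to the form $b\,\omega_b$, put $u=(4/b)^4$, $\Theta=u\,d/du$ and

$$\mathcal D=\Theta^3-u(\Theta+\tfrac14)(\Theta+\tfrac12)(\Theta+\tfrac34).$$

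Then $\mathcal D(bh)=-Lh/64$ for every function $h$, so (2) reads $\mathcal D(b\nu)=8/b^2$. For the operator $\mathcal D_{\rm PF}=-u^{-1}\mathcal D$ of [dAMS, Corollary 2.2], it reads $\mathcal D_{\rm PF}(b\nu)=-b^2/32$.

### Earlier results

Nontriviality of the transcendental regulator on K3 surfaces is known, and we claim no novelty for mere existence.

- Theorem 1.1 of [CDKL] proves it for very general K3 surfaces, and for general subfamilies of each Picard rank below 20. The proof is not explicit, and it rests on the Hodge-$\mathcal D$ theorem of Chen and Lewis [CL].
- The same paper gives explicit cycles in Picard ranks 18 and 19. It passes to Kummer surfaces, evaluates a real regulator integral, and applies a Gauss–Manin argument. Kerr [K] and Asakura [A] also study cycles supported on fibres of elliptic surfaces.
- The most elementary earlier proof we know is Sato's [S1], for Kummer surfaces. It uses a base change by square roots, cycles involving exceptional curves, and an improper integral. It determines the differential equations of all periods and then shows that the integral violates them. Results for other families along these lines are in [S2, MS].

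### What is new

To our knowledge, the cycle $\xi_b$, the integral (1) and the exact equation (2) are new. The proof is simpler than those above in three respects.

- The membrane computing the regulator is one explicitly parametrized square in one smooth affine chart. There is no base change, no passage to a Kummer surface or product of curves, and no improper integral.
- The only analytic computation is a binomial expansion combined with Wallis's recurrence.
- We never determine the periods or their differential equation. It suffices that the right side of (2) has a pole at $b=0$, where the family is smooth.

Two ideas are borrowed. Building a cycle from two rational curves meeting twice is standard; see [S1, MS]. So is detecting a cycle by its behaviour at a special parameter; see [CL, A].

## 2. Standard facts

We use three general facts. None is a nonvanishing statement.

**(F1) Cycles and the regulator** ([Le, pp. 458–459]; see also [S1, §2]). Let $S$ be a projective K3 surface with nonzero holomorphic 2-form $\omega$. The group $CH^2(S,1)$ consists of sums $\xi=\sum(C_j,f_j)$, modulo tame symbols. Here $C_j\subset S$ is an irreducible curve, $f_j\in\mathbb C(C_j)^\times$, and $\sum\operatorname{div}f_j=0$ on $S$. A class is *decomposable* if it has a representative with all $f_j$ constant.

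Orient $[0,\infty]$ from $0$ to $\infty$. The chain $\gamma=\sum f_j^{-1}[0,\infty]$, summed over the nonconstant $f_j$, is closed, so it bounds a 2-chain $\Gamma$. The *transcendental regulator* is the homomorphism

$$r(\xi)=\int_\Gamma\omega\ \in\ \mathbb C\Big/\Big\{\int_\delta\omega:\ \delta\in H_2(S,\mathbb Z)\Big\}.$$

It vanishes on decomposable classes.

**(F2) Holomorphy** ([CL, Proposition 4.1]; see also [S1, §2.3]). Consider a smooth projective family of K3 surfaces over an algebraic curve, with a relative holomorphic 2-form $\omega_b$. The *period functions* $b\mapsto\int_{\delta_b}\omega_b$, for locally constant integral classes $\delta_b$, are holomorphic and continue along every path in the base. For an algebraic family of cycles $\xi_b$, away from finitely many $b$, the regulator $r(\xi_b)$ is locally represented by a holomorphic function of $b$.

**(F3) Minimal models** ([Be, Theorem V.19]). A birational map from a smooth projective surface to a K3 surface is a composition of blow-downs.

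## 3. Proof of the theorem

### Step 1. The family is smooth over $B$, including $b=0$

In the chart $w=1$ the quartic has $xyz\neq0$, and its equation is

$$G:=\frac F{xyz}=x+y+z+\frac1{xyz}+b=0 .$$

A singular point would satisfy $x=y=z=1/(xyz)=-b/4$, which forces $b^4=256$.

On $w=0$, the singular points are the six points at which two of the four linear factors of $xyz(x+y+z+bw)$ vanish. Near such a point, absorb the two nonvanishing factors into one of the vanishing ones. The equation becomes $pq+w^4=0$, where $(p,q,w,b)$ are local coordinates on $\mathbb P^3\times B$.

This is an $A_3$ singularity independent of $b$, so the same blow-ups resolve all fibres at once. The $S_b$ thus form a smooth projective family of K3 surfaces over $B$, with nowhere vanishing relative form $\omega_b$. In particular, **every period function continues holomorphically to $b=0$.**

### Step 2. An affine chart

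As in [NS, dAMS], put $X=xy$ and $Z=yz$. In the coordinates $(X,y,Z)$,

$$G=\Big(1+\frac1{XZ}\Big)y+b+\frac{X+Z}{y}.$$

Put $W=-y\,\partial G/\partial y$. Completing the square in $G=0$ gives the surface

$$U_b:\qquad W^2=b^2-4\Big(X+\frac1X+Z+\frac1Z\Big),\qquad X,Z\in\mathbb C^\times .\tag{3}$$

It is birational to $S_b$, because $y=2(X+Z)/(W-b)$. Taking residues in

$$\frac{dx\wedge dy\wedge dz}{F}=\frac1G\,\frac{dX}X\wedge\frac{dy}y\wedge\frac{dZ}Z=\frac{dG}{G}\wedge\frac{dX\wedge dZ}{XZW}$$

gives

$$\omega_b=\frac{dX\wedge dZ}{XZW}.$$

A singular point of $U_b$ would have $W=0$ and $X,Z\in\{\pm1\}$, which forces $b^2\in\{0,\pm16\}$. So for $b\in B\setminus\{0\}$ the surface $U_b$ is smooth, and the displayed form is regular and nowhere zero on it.

By (F3), a smooth compactification of $U_b$ blows down to $S_b$. The pullback of $\omega_b$ vanishes along every contracted curve, so no contracted curve meets $U_b$. Hence **$U_b$ is an open subset of $S_b$.**

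### Step 3. The cycle and its membrane

Since $X+X^{-1}+Z+Z^{-1}=(X+Z)(1+1/(XZ))$, the plane $W=b$ cuts $U_b$ in two rational curves. Let $C_1,C_2$ be their closures in $S_b$:

$$C_1:\ Z=-X,\ W=b,\qquad\qquad C_2:\ Z=-1/X,\ W=b .$$

Both are parametrized by $X$. Both pass through the points $P=(-1,1,b)$ and $Q=(1,-1,b)$, written in the coordinates $(X,Z,W)$. Define

$$\xi_b=(C_1,f)+(C_2,1/f),\qquad f=-\Big(\frac{X+1}{X-1}\Big)^2.\tag{4}$$

On either curve $\operatorname{div}f=2P-2Q$, so $\xi_b\in CH^2(S_b,1)$. All formulas are rational in $b$, so this is an algebraic family of cycles.

We have $f\in[0,\infty]$ exactly when $|X|=1$. The chain $\gamma$ of (F1) therefore consists of both halves of the circle $|X|=1$ on $C_1$, each running from $P$ to $Q$, and both halves on $C_2$, each running from $Q$ to $P$.

Let $|b|>4$. Define a smooth map $\Gamma$ from the square $|\phi|,|\psi|\le\pi/2$ to $U_b$ by

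$$X=e^{i(\phi+\psi)},\qquad Z=e^{i(\phi-\psi)},\qquad W=b\sqrt{1-16b^{-2}\cos\phi\cos\psi},$$

using the principal square root. Equation (3) holds because $X+X^{-1}+Z+Z^{-1}=4\cos\phi\cos\psi$. On the boundary of the square, $W=b$. The four sides, taken counterclockwise, map as follows.

| side | curve | $\arg X$ | direction |
|---|---|---|---|
| $\psi=-\pi/2$ | $C_1$ | $-\pi\to0$ | $P\to Q$ |
| $\phi=\pi/2$ | $C_2$ | $0\to\pi$ | $Q\to P$ |
| $\psi=\pi/2$ | $C_1$ | $\pi\to0$ | $P\to Q$ |
| $\phi=-\pi/2$ | $C_2$ | $0\to-\pi$ | $Q\to P$ |

Thus the boundary of $\Gamma$ is exactly $\gamma$. Since $\frac{dX}X\wedge\frac{dZ}Z=2\,d\phi\wedge d\psi$, the integral $\int_\Gamma\omega_b$ is the function $\nu(b)$ in (1).

### Step 4. The differential equation

Let $I_n=\int_{-\pi/2}^{\pi/2}\cos^n\phi\,d\phi$. Then $I_1=2$, and Wallis's recurrence is $I_{n+2}=\frac{n+1}{n+2}I_n$. For $|b|>4$ the binomial series of the integrand in (1) converges uniformly on the square, so

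$$\nu=\sum_{n\ge0}a_nb^{-2n-1},\qquad a_n=2\cdot4^n\binom{2n}{n}I_n^2 .$$

In particular $a_1=64$, and

$$\frac{a_{n+2}}{a_n}=16\cdot\frac{4(2n+1)(2n+3)}{(n+1)(n+2)}\cdot\frac{(n+1)^2}{(n+2)^2}=\frac{256(2n+1)(2n+2)(2n+3)}{(2n+4)^3}.$$

On the other hand,

$$L\,b^{-2n-1}=-(2n)^3\,b^{-2n}+256(2n+1)(2n+2)(2n+3)\,b^{-2n-4}.$$

In $L\nu$, the second term for the index $n$ therefore cancels the first term for the index $n+2$. Only the first terms for $n=0$ and $n=1$ remain, and

$$L\nu=0-8a_1b^{-2}=-512\,b^{-2}.$$

This proves (a).

### Step 5. Conclusion

Suppose that on some disc $\nu$ equals a $\mathbb C$-linear combination $\Pi$ of period functions. Then $b^2L\Pi=-512$ there. By Step 1, $\Pi$ continues holomorphically along a path to $b=0$, and this identity continues with it. Since $L$ has polynomial coefficients, setting $b=0$ gives $0=-512$. This contradiction proves (b).

Part (c) follows by the usual countability argument. By (F2), the complement $B'$ of a finite subset of $B$ is covered by countably many discs $\Delta$ on which $r(\xi_b)$ has a holomorphic representative $\nu_\Delta$. We may include a disc in $|b|>4$ with $\nu_\Delta=\nu$.

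Call $\Delta$ *bad* if $r(\xi_b)$ is torsion for uncountably many $b\in\Delta$. There are only countably many pairs $(N,\Pi)$ with $N\geq1$ an integer and $\Pi$ a period function on $\Delta$. So on a bad disc a single relation $N\nu_\Delta=\Pi$ holds at uncountably many points, and hence identically. Every disc meeting a bad disc is then bad.

Since $B'$ is connected, one bad disc would make all discs bad, contradicting (b). Hence $r(\xi_b)$ is torsion for only countably many $b$. For every other $b$ and every $N\ne0$ we have $r(N\xi_b)\neq0$, so $N\xi_b$ is not decomposable. ∎

## 4. Complements

**Corollary.** *For every transcendental number $b$, no nonzero multiple of $\xi_b$ is decomposable.*

*Proof.* By (c), this holds for some transcendental $b_0$. Choose a field automorphism of $\mathbb C$ taking $b_0$ to $b$. It induces an isomorphism of abstract schemes $S_{b_0}\cong S_b$. This isomorphism carries $\xi_{b_0}$ to $\xi_b$ and constant functions to constant functions, so it preserves decomposability. ∎

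**Why the original cycle cannot be kept.** The following argument spells out the observation of [CDKL, §1]. It is not used above.

Setting $Y=iXW/2$ in (3) gives the elliptic fibration used in [dAMS]:

$$Y^2=X\big(X^2+(Z+Z^{-1}-b^2/4)X+1\big).$$

The cycle there is supported on $E\cup T$. Here $E$ is the smooth fibre $Z=1$, and $T$ is the union of the fibre $Z=0$ with the disjoint sections $X=0$ and $X=\infty$. The fibre $Z=0$ has type $I_4^*$, so $T$ is a tree of rational curves.

Take any cycle supported on $E\cup T$. Its function on $E$ has zeros and poles only at the two points of $E\cap T$. These differ by a point of order two, so the function is $cX^k$.

The tame symbol of $\{X,1-1/Z\}$ is also supported on $E\cup T$, since $1-1/Z=1$ on the fibre $Z=\infty$. Its function on $E$ is $X^{\pm1}$. Subtracting $(E,c)$ and a multiple of this symbol leaves a cycle supported on $T$. On a tree, all functions of a cycle are constant, as one sees by removing leaves one at a time. So every cycle supported on $E\cup T$ is decomposable.

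**The series.** The even coefficients in Step 4 are $a_{2m}=2\pi^2(4m)!/(m!)^4$. They give a multiple of $b^{-1}\,{}_3F_2(\frac14,\frac12,\frac34;1,1;u)$. The odd coefficients give, up to a constant, the same series with its index shifted by $\frac12$. This is analogous to the half-integer series in Walcher's inhomogeneous Picard–Fuchs equation for the quintic [W].
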